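\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EMD}{\mathrm{EMD}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Tight Sample Bounds for Earth Mover's Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every fixed $d\ge3$, estimating the Earth Mover's Distance (EMD) between two distributions on $[0,\Delta]^d$ to additive error $\eps$ takes $\Theta((\Delta/\eps)^d)$ samples, even if one of them is known. The EMD of the empirical distributions is therefore an optimal estimator, and the logarithmic saving available for $\ell_1$ distance does not exist for EMD. This closes a gap left by Niles-Weed and Rigollet. The same construction removes the logarithm from the known lower bounds for the transport costs $|x-y|^r$, including the quadratic cost. We also give an optimal tester for closeness to an arbitrary known distribution. In dimension four, the one case that was open, it takes $O((\Delta/\eps)^2\sqrt{\log(\Delta/\eps)})$ samples.
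\end{abstract}

\section{Introduction}

When a distribution is available only through samples, a numerical question about it can often be answered before the distribution has been learned. A well-known example is the $\ell_1$ distance between two distributions on $k$ points. Learning them to constant accuracy takes $\Theta(k)$ samples, whereas estimating their distance takes $\Theta(k/\log k)$~\cite{VV,JHW}. This paper asks whether such a saving is possible for the Earth Mover's Distance (EMD), also called the $1$-Wasserstein distance.

Do Ba, Nguyen, Nguyen and Rubinfeld~\cite{DNNR} considered three tasks for distributions $p,q$ on $[0,\Delta]^d$: estimating $\EMD(p,q)$ to within $\eps$, distinguishing $p=q$ from $\EMD(p,q)>\eps$, and the same test with $q$ known. Their estimator takes $O((\Delta/\eps)^{d+2})$ samples, and their lower bound is $\Omega((\Delta/\eps)^{2d/3})$. For $d\ge3$, the convergence rate of empirical measures~\cite{Dudley,FG} shows that $O((\Delta/\eps)^d)$ samples suffice, because they suffice to learn $p$ and $q$. Liang~\cite{Liang} and Niles-Weed and Rigollet~\cite{NR} proved that the exponent $d$ is correct. The stronger of their bounds, from~\cite{NR}, is $\Omega((\Delta/\eps)^d/\log(\Delta/\eps))$. It comes from a reduction from $\ell_1$ estimation, where the logarithm is real, and \cite{NR} poses the problem of closing the gap. The same gap appears for other transport costs~\cite{MN} and in the recent bounds of Kato and Wang~\cite{KW}.

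More is known about testing. Following~\cite{DNNR,DLW}, Lee, Kim and Park~\cite{LKP} determined the complexity of both testing problems up to constant factors, except when $q$ is known and $d=4$. In that case they placed the smallest distance detectable with $n$ samples between $n^{-1/2}\log^{1/4}n$ and $n^{-1/2}\log n\log\log n$. They showed that the lower bound is tight under a bounded-density assumption and asked about the general case.

We settle both questions. For constant $d$ and all sufficiently small $\eps/\Delta$, we prove that
\begin{itemize}
\item if $d\ge3$, estimating $\EMD(p,q)$ to within $\eps$ takes $\Theta((\Delta/\eps)^d)$ samples, whether or not $q$ is known (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}), and
\item if $d=4$ and $q$ is an arbitrary known distribution, distinguishing $p=q$ from $\EMD(p,q)>\eps$ takes $\Theta((\Delta/\eps)^2\sqrt{\log(\Delta/\eps)})$ samples in the worst case (Theorem~\ref{thm:tester}).
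\end{itemize}
The first is our main result. In statistical language, it says that the minimax error for estimating EMD from $n$ samples has order $n^{-1/d}$, rather than $(n\log n)^{-1/d}$. The proof extends to the cost $|x-y|^r$ for every $r\ge1$, and gives the exact order $n^{-\min(r,2)/d}$ whenever $d>2\min(r,2)$ (Theorem~\ref{thm:costs}).

With these results, the sample complexity of all three tasks is known up to constant factors in every dimension, with one exception that we do not resolve. For estimation with $d=2$ it lies between $\Omega((\Delta/\eps)^2)$ and $O((\Delta/\eps)^2\log(\Delta/\eps))$~\cite{DNNR,BL}. Our bounds concern samples, not running time, and the constant in our lower bound is extremely small.

\section{Preliminaries}

\subsection{Earth Mover's Distance}

By scaling we take $\Delta=1$. Fix a norm on $\R^d$ with $\|x\|_\infty\le\|x\|\le\|x\|_1$, such as the $\ell_1$ norm used in~\cite{DNNR} or the Euclidean norm $|x|$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d$, and in Section~\ref{sec:costs} also on $r$. We write $\ip{g,\mu}=\int g\,d\mu$.

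\begin{definition}
Let $p,q$ be compactly supported nonnegative measures on $\R^d$ of equal finite mass, and let $\psi:\R^d\to\R$ be continuous. Then $\OT_\psi(p,q)$ is the minimum of $\int\psi(w-y)\,d\Pi(w,y)$ over all nonnegative measures $\Pi$ with marginals $p$ and $q$. For $\psi=\|\cdot\|$ this is $\EMD(p,q)$.
\end{definition}

By Kantorovich duality, $\EMD(p,q)$ is the supremum of $\ip{g,p-q}$ over $1$-Lipschitz functions $g$.

\begin{definition}
An \emph{$\eps$-estimator} outputs a number within $\eps$ of $\EMD(p,q)$. An \emph{$\eps$-tester} accepts if $p=q$ and rejects if $\EMD(p,q)>\eps$. Both receive independent samples and must succeed with probability at least $2/3$ for all distributions $p,q$ on $[0,1]^d$.
\end{definition}

\subsection{Properties of flows}

A \emph{network} is a finite directed graph with a cost $\kappa_e\ge0$ on each arc $e$. A \emph{flow} $f$ assigns a number $f_e\ge0$ to each arc. It has cost $\sum_e f_e\kappa_e$, and it \emph{routes} the signed measure $\sum_{e=(z,z')}f_e(\delta_z-\delta_{z'})$. A \emph{potential} is a function $g$ on the vertices with $g(z)-g(z')\le\kappa_e$ for every arc $e=(z,z')$.

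\begin{lemma}\label{lem:flow}
Let $\mu$ be a signed measure of total mass zero on a strongly connected network. If $\ip{g,\mu}\le\theta$ for every potential $g$, then $\mu$ is routed by a flow of cost at most $\theta$ with $f_e\le\|\mu\|_1/2$ for all $e$.
\end{lemma}

\begin{proof}
Linear programming duality gives a flow of cost at most $\theta$. Cancelling directed cycles does not increase the cost. What remains is a sum of simple paths of total weight $\|\mu\|_1/2$.
\end{proof}

\subsection{Tools from earlier work}

\begin{theorem}[\cite{Dudley,FG}]\label{thm:empirical}
Let $d\ge3$, and let $p^{(n)}$ be the empirical distribution of $n$ samples from a distribution $p$ on $[0,1]^d$. Then $\E\,\EMD(p^{(n)},p)\le Cn^{-1/d}$.
\end{theorem}

For testing, define
\[
 n_d(\eps)=\begin{cases}\eps^{-2}&d\le3,\\ \eps^{-2}\sqrt{\log(1/\eps)}&d=4,\\ \eps^{-d/2}&d\ge5.\end{cases}
\]

\begin{theorem}[\cite{DNNR} for $d\ne4$, \cite{LKP} for $d=4$]\label{thm:testlower}
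For small $\eps$, an $\eps$-tester that knows $q$ needs $\Omega(n_d(\eps))$ samples in the worst case.
\end{theorem}

The last tool is the standard description of optimal couplings for the quadratic cost. The function $\varphi$ is Rockafellar's supremum of affine functions with slopes in the support of $\lambda$; see~\cite[Chapter 2]{Villani}.

\begin{theorem}\label{thm:monotone}
Let $q,\lambda$ be distributions on a closed cube $I\subset\R^d$. There are a convex function $\varphi:\R^d\to\R$, with $\partial\varphi(x)\subset I$ for all $x$, and a coupling $(X,Y)$ of $q$ and $\lambda$ such that $Y\in\partial\varphi(X)$ almost surely.
\end{theorem}

\section{Closeness tester for a known distribution}

We first reduce an arbitrary known $q$ to the uniform distribution. Goldreich~\cite{Goldreich} gave such a reduction for $\ell_1$ distance. Ours has to respect the geometry of the domain, and for this we use Minty's parametrization of monotone sets~\cite{Minty}.

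At the price of a constant factor in $\eps$, we assume in this section that the norm is Euclidean and that $p,q$ are supported in $I=[0,1/4]^d$. Let $u$ be the uniform distribution on the flat torus $\R^d/\Z^d$, which contains $[0,1/2]^d$ isometrically. On the torus, EMD refers to the torus metric.

\begin{lemma}\label{lem:reduction}
For every $q$ there is a randomized map $\Phi$ from $I$ to the torus such that $\Phi q=u$ and $\EMD(\Phi p,u)\ge4^{-d}\,\EMD(p,q)$ for all $p$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:monotone} with $\lambda$ uniform on $I$. Given $x$, draw $y$ from the conditional law of $Y$ given $X=x$, and put $\Psi(x)=x+y$. On the $q$-null set where that law is not carried by $\partial\varphi(x)$, take $y$ to be the shortest vector in $\partial\varphi(x)$ instead.

If $y\in\partial\varphi(x)$ and $y'\in\partial\varphi(x')$, then $(x-x')\cdot(y-y')\ge0$, so
\[
 |(x+y)-(x'+y')|^2\ge|x-x'|^2+|y-y'|^2 .
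\]
Thus $x$ and $y$ are both $1$-Lipschitz functions of $x+y$ on the compact set $\{x+y:x\in I,\ y\in\partial\varphi(x)\}$. The first function maps $\Psi p$ to $p$ and $\Psi q$ to $q$, so $\EMD(\Psi p,\Psi q)\ge\EMD(p,q)$. The second maps $\Psi q$ to $\lambda$ and does not increase the volume of any set, so $\Psi q\le4^du$.

Let $\Phi$ apply $\Psi$ with probability $4^{-d}$, and otherwise output a fresh sample from $(u-4^{-d}\Psi q)/(1-4^{-d})$. Then $\Phi p-u=4^{-d}(\Psi p-\Psi q)$, and the lemma follows by duality.
\end{proof}

We test uniformity by estimating a negative Sobolev norm, which controls EMD by Fourier smoothing as in~\cite{BL}. For constants $C_1,c_1,C_2$ chosen below, put $R=C_1/\eps$, $\tau=c_1\eps^2$, and
\[
 a(\xi)=(1+|\xi|)^{-2}(1+|\xi|/R)^{-d},\qquad
 K(x)=\sum_{\xi\in\Z^d\setminus\{0\}}a(\xi)e^{2\pi i\xi\cdot x},\qquad
 D^2=\sum_{\xi\in\Z^d}a(\xi)^2 .
\]

\medskip\noindent\texttt{Known-Distribution-Tester}$(p,q,\eps)$
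\begin{enumerate}
\item Draw $n=\lceil C_2D/\tau\rceil$ samples from $p$ and apply $\Phi$ to each, obtaining $X_1,\dots,X_n$.
\item Compute $U=\frac1{n(n-1)}\sum_{i\ne j}K(X_i-X_j)$.
\item Accept if $U<\tau/2$, and reject otherwise.
\end{enumerate}

\begin{theorem}\label{thm:tester}
For every $d$ and every known $q$, this algorithm is an $\eps$-tester taking $O(n_d(\eps))$ samples. This matches Theorem~\ref{thm:testlower}.
\end{theorem}

\begin{proof}
The sum $D^2$ has order $1$ for $d\le3$, order $\log R$ for $d=4$, and order $R^{d-4}$ for $d\ge5$. This gives the sample bound. Also $\sum_\xi a(\xi)\le CR^{\max(2,d-2)}\le CR^2D^2$.

Let $P=\Phi p$ and $E=\E U=\sum_{\xi\ne0}a(\xi)|\widehat P(\xi)|^2$. If $p=q$, then $E=0$. For the other case, fix a real Schwartz function $\phi$ of integral one whose Fourier transform is supported in the unit ball. Convolving a $1$-Lipschitz periodic function $g$ with $R^d\phi(R\,\cdot)$ changes it by at most $C/R$. Since $\sum|\xi|^2|\widehat g(\xi)|^2\le1$, Cauchy--Schwarz gives
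\[
 \ip{g,P-u}\le \frac CR+C\sum_{0<|\xi|\le R}|\widehat g(\xi)|\,|\widehat P(\xi)|\le\frac CR+C\sqrt E .
\]
By Lemma~\ref{lem:reduction}, if $C_1$ is large and $c_1$ is small, then $\EMD(p,q)>\eps$ implies $E\ge\tau$.

It remains to bound the variance. Let $S^2=\E K(X_1-X_2)^2$. The integral operator $\mathcal K$ on $L^2(P)$ with kernel $K(x-y)$ is positive semidefinite and has Hilbert--Schmidt norm $S$. Hence $\|\mathcal K1\|_{L^2(P)}^2\le S\int\mathcal K1\,dP=SE$, and the variance formula for $U$-statistics gives
\[
 \operatorname{Var}U\le\frac{4SE}n+\frac{4S^2}{n^2}.
\]
If $\xi+\xi'=\zeta$, then one of $\xi,\xi'$ has length at least $|\zeta|/2$, and its weight is at most $2^{d+2}a(\zeta)$. Separating the terms with $\zeta=0$, we get
\[
 S^2=\sum_{\xi,\xi'\ne0}a(\xi)a(\xi')|\widehat P(\xi+\xi')|^2
 \le D^2+2^{d+3}E\sum_\xi a(\xi)\le CD^2(1+E/\tau).
\]
With $E'=\max(E,\tau)$, this yields $S/n\le CE'/C_2$. For large $C_2$ we obtain $\operatorname{Var}U\le E'^2/12$. By Chebyshev's inequality, $|U-E|<E'/2$ with probability at least $2/3$, and on that event the answer is correct.
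\end{proof}

\section{Lower bound for additive-error estimation}\label{sec:lower}

\begin{theorem}\label{thm:main}
Let $d\ge3$. For every $n\ge1$ there are a number $W$, a distribution $q$, and two random distributions $p_0,p_1$, all finitely supported in $[0,1]^d$, such that
\begin{enumerate}
\item[(1)] always $\EMD(p_0,q)\le W$ and $\EMD(p_1,q)\ge W+cn^{-1/d}$, and
\item[(2)] the laws of $n$ samples from $p_0$ and of $n$ samples from $p_1$, averaged over the choice of $p_0$ and $p_1$, are within total variation distance $1/10$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For $d\ge3$ and small $\eps$, the sample complexity of $\eps$-estimation is $\Theta(\eps^{-d})$, whether or not $q$ is known.
\end{corollary}

\begin{proof}
If $2\eps<cn^{-1/d}$, an $\eps$-estimator taking $n$ samples would distinguish the two laws in (2) with advantage $1/3$. For the upper bound, output the EMD of the empirical distributions, and use Theorem~\ref{thm:empirical} with the triangle and Markov inequalities.
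\end{proof}

Here is the plan for Theorem~\ref{thm:main}. We spread a secret label over $N$ leaves by repeated secret sharing, so that a small constant fraction of the leaves, chosen at random, is unlikely to reveal anything. We then build a fixed network whose minimum flow cost decodes the secret, with a gap of $N/2$. Finally, we draw this network in a cube of side $O(N^{1/d})$ and simulate its arcs with known masses of total weight $O(N)$. After normalization the gap has order $N^{-1/d}$.

The number of levels grows with $N$, so we cannot afford to lose a constant factor per level in the gap, the volume or the mass. The parameters below make all three losses summable.

\subsection{Sharing a label}

Call $j\ge1$ a \emph{sharing level} if $j\in\{1,8,8^2,\dots\}$, and a \emph{copying level} otherwise. Let $b_0=512$. Let $b_j=2b_{j-1}$ at sharing levels and $b_j=b_{j-1}$ at copying levels, so that $b_j=O(j^{1/3})$ for $j\ge1$. The alphabet $A_j$ is the field with $b_j$ elements.

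For $j\ge1$ we define a set $\Code_j$ of \emph{codewords} $\omega=(\omega_0;\omega_1,\dots,\omega_{m_j})$. The \emph{secret} $\omega_0$ lies in $A_j$, and the \emph{shares} $\omega_1,\dots,\omega_{m_j}$ lie in $A_{j-1}$.
\begin{itemize}
\item At a copying level, $m_j=1$ and $\Code_j=\{(a;a):a\in A_j\}$. Put $\gamma_j=0$.
\item At a sharing level we use a variant of Shamir's scheme~\cite{Shamir}, with $m_j=b_{j-1}$. Fix an injection $a\mapsto(a',a'')$ of $A_j$ into $A_{j-1}^2$. The shares of a codeword with secret $a$ are the values, at all points of $A_{j-1}$, of a polynomial $a'x^{64}+a''x^{63}+\pi(x)$, where $\pi$ is any polynomial of degree at most $62$. Put $\gamma_j=64/m_j$.
\end{itemize}
Counting roots and interpolating give two properties.
\begin{enumerate}
\item[(C1)] Codewords with different secrets agree in at most $\gamma_jm_j$ shares.
\item[(C2)] At a sharing level, any $63$ shares of a uniformly random codeword with a given secret are independent and uniform.
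\end{enumerate}
Set $s_j=32b_j(j+1)^2$ for $j\ge0$, and $\theta_j=\gamma_j+4(m_j+1)/s_j$ for $j\ge1$. Then $s_j\le8s_{j-1}\le s_{j-1}^2$. Since $\sum_j\gamma_j=1/4$ and $m_j+1\le2b_j$,
\begin{equation}\label{eq:theta}
 \sum_{j\ge1}\theta_j\le\frac12 .
\end{equation}

\subsection{Decoding by a flow}

We represent a label $a$ by a demand for transport across a high-dimensional grid in direction $a$. Let $\Lambda_0=1$ and $\Lambda_j=s_j\Lambda_{j-1}$, and define the grid
\[
 T_j=\{0,\ \Lambda_j/s_j^2,\ 2\Lambda_j/s_j^2,\ \dots,\ \Lambda_j\}^{A_j}.
\]
For $a\in A_j$ let
\[
 \nu^j_a=\frac1{\Lambda_j}\Bigl(\mathrm{Unif}\{y\in T_j:y(a)=\Lambda_j\}-\mathrm{Unif}\{y\in T_j:y(a)=0\}\Bigr).
\]
The integral of $y\mapsto y(a')$ against $\nu^j_a$ is $1$ if $a'=a$ and $0$ otherwise. The mass to be moved is only $1/\Lambda_j$. The purpose of the copying levels is to make this mass shrink much faster than the grids grow.

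Fix $j\ge1$, write $m=m_j$, and let $V_j=T_j\times T_{j-1}^m$, with points $v=(y,u_1,\dots,u_m)$. We identify $T_j$ with $T_j\times\{0\}\subset V_j$. A \emph{fiber of direction $i$} is a copy of $T_{j-1}$ in $V_j$ obtained by fixing everything except $u_i$. Let $F_j$ be the total number of fibers, and put $F_0=1$. For $\omega\in\Code_j$, place $\nu^{j-1}_{\omega_i}$ on each fiber of direction $i$, for each $i$, and let $\bar\nu_\omega$ be the average of these $F_j$ signed measures.

On the real vector space containing $V_j$, define
\[
 \lambda_\omega(y,u_1,\dots,u_m)=y(\omega_0)+\sum_{i=1}^mu_i(\omega_i),\qquad
 h_j(x)=\max\Bigl(0,\ \max_{\omega\in\Code_j}\lambda_\omega(x)\Bigr).
\]
The function $h_j$ is subadditive and positively homogeneous, and $h_j(x)\le(m+1)\|x\|_\infty$. The next lemma says, in dual form, that under the cost $h_j$ the demands of the shares can be converted cheaply into the demand of the secret. Averaging the gradient, as we do in the proof, is also the idea behind the lifting theorem of Godefroy and Kalton~\cite{GK}.

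\begin{lemma}\label{lem:decode}
Suppose $g:V_j\to\R$ satisfies $g(v)-g(v')\le h_j(v-v')$ for all $v,v'$. Then $\ip{g,\bar\nu_\omega-\nu^j_{\omega_0}}\le\theta_j$ for every $\omega\in\Code_j$.
\end{lemma}

\begin{proof}
The function $G(x)=\min_v\,[g(v)+h_j(x-v)]$ extends $g$ and satisfies $G(x+z)-G(x)\le h_j(z)$. In particular it is $(m+1)$-Lipschitz for $\|\cdot\|_\infty$. Let $\xi$ be the average of $\nabla G$ over the solid box $\Omega$ spanned by $V_j$. Then $\xi\cdot z\le h_j(z)$ for all $z$.

Index the coordinate $y(a)$ by $(0,a)$ and the coordinate $u_i(a)$ by $(i,a)$. Take $z=\frac1m\sum_{i\ge1}e_{i,\omega_i}-e_{0,\omega_0}$. For every $\omega'\in\Code_j$, property (C1) gives
\[
 \lambda_{\omega'}(z)=\frac{\#\{i\ge1:\omega_i'=\omega_i\}}m-\mathbf 1[\omega'_0=\omega_0]\le\gamma_j .
\]
Therefore
\begin{equation}\label{eq:avg}
 \frac1m\sum_{i=1}^m\xi_{i,\omega_i}-\xi_{0,\omega_0}\le\gamma_j .
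\end{equation}

Each coordinate of $\xi$ is the difference between the averages of $G$ over two opposite faces of $\Omega$, divided by the distance between those faces. We now replace the faces by grid points. The uniform distribution on an interval can be coupled with the uniform distribution on an evenly spaced grid containing its endpoints so that no point moves by more than the mesh. Both $T_j$ and $T_{j-1}$ have mesh at most $\Lambda_{j-1}/s_j$. Hence the first term of \eqref{eq:avg} is within $2(m+1)/s_j$ of $\ip{g,\bar\nu_\omega}$.

For the second term, round $y$ in the same way and set every $u_i$ to $0$. This moves each coordinate by at most $\Lambda_{j-1}$, and the two faces are at distance $\Lambda_j$. Hence $\xi_{0,\omega_0}$ is within $2(m+1)/s_j$ of $\ip{g,\nu^j_{\omega_0}}$. Adding the two errors to \eqref{eq:avg} proves the lemma.
\end{proof}

\subsection{Drawing the network}

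Define
\[
 k_j=2F_j|V_{j+1}|^2\ \ (j\ge0),\qquad Q_j=k_{j-1}+|V_j|+2\ \ (j\ge1),\qquad
 \rho_1=4\Lambda_1,\quad\rho_{j+1}=Q_j\rho_j .
\]
Since $Q_j\ge s_j^2\ge s_{j+1}$, we have $\rho_j\ge4\Lambda_j$ for all $j\ge1$. The grid $V_j$ has $O(j^{2/3})$ coordinates, each taking at most $s_j^2+1$ values, and $F_j\le m_j|V_j|$. It follows that
\begin{equation}\label{eq:growth}
 \log(k_jQ_j)=O(j^{3/4}).
\end{equation}

A \emph{$j$-block} is a translate of a certain network drawn in the cube $[0,k_j\rho_{j+1}]^d$. Number the points of $T_j$ as $t=1,\dots,|T_j|$, and note that $|T_j|<k_j$. The block has one \emph{terminal} for each $t$, located at $\rho_{j+1}(0,t,\dots,t)$. A $0$-block, or \emph{leaf}, consists of its terminals alone. For $j\ge1$ the block is built as follows, with lengths measured in units of $\rho_j$.

\paragraph{Children.}
The cube is now $[0,k_jQ_j]^d$. It contains $k_j^d$ \emph{cells}, the translates of $[0,Q_j-1]^d$ by the vectors in $Q_j\{0,\dots,k_j-1\}^d$. Put $o=|V_j|+1$. In each cell place a $(j-1)$-block, called a \emph{child}, in the cube with cell coordinates $[o,o+k_{j-1}]^d$. Assign the children to the fibers of $V_j$, equally many to each fiber. This is possible because $F_j$ divides $k_j$. Every terminal of a child now corresponds to a point of $V_j$, and so does every terminal of the block itself.

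\paragraph{Scaffolds.}
Number the points of $V_j$ as $v=1,\dots,|V_j|$. The \emph{scaffold} $\Gamma_v$ consists of the integer points of $[1,k_jQ_j-1]^d$ that have at least $d-1$ coordinates congruent to $v$ modulo $Q_j$, together with the unit edges between them. Each scaffold is connected and avoids the cubes of the children. Different scaffolds are disjoint, since $2(d-1)>d$.

\paragraph{Links.}
In the coordinates of a cell, for $\alpha\ne\beta$, let $L(\alpha,\beta;\zeta)$ be the lattice path from $(\alpha,\dots,\alpha,\zeta)$ to $(\beta,\dots,\beta,\zeta)$ that changes coordinates $1,\dots,d-1$ monotonically, one after another. We call $\zeta$ its \emph{height}. Add the following paths, called \emph{links}.
\begin{enumerate}
\item[(a)] Terminal $t$ of a child has cell coordinates $(o,o+t,\dots,o+t)$. If it corresponds to $v$, add the part of $L(o+t,v;o+t)$ that starts at this terminal.
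\item[(b)] Terminal $t$ of the block is the point $(0,tQ_j,\dots,tQ_j)$, which is the origin of a cell. If it corresponds to $v$, add $L(0,v;0)$ in that cell.
\item[(c)] For each ordered pair $v\ne v'$, add $L(v,v';\zeta)$ in the first cell, using a different height $\zeta$ with $o+|T_{j-1}|<\zeta<Q_j$ for each pair. There are $k_{j-1}-|T_{j-1}|\ge|V_j|^2$ such heights.
\end{enumerate}
The links in one cell have distinct heights, so all links are disjoint. No height lies in $\{1,\dots,|V_j|\}$, so a point of a link can belong to a scaffold only if its first $d-1$ cell coordinates are equal. As $d\ge3$, this never happens at an interior point of a link. Thus a link of type (a) or (b) joins its terminal to $\Gamma_v$, a link of type (c) joins $\Gamma_v$ to $\Gamma_{v'}$, and there are no other contacts.

\paragraph{Arcs.}
The first edge of each link of type (c) becomes a single arc leaving $\Gamma_v$, of cost $h_j(v-v')$. Here $v-v'$ is the difference of the two points of $V_j$. Every other edge of a scaffold or link becomes two opposite arcs of cost zero. These are the block's \emph{own} arcs, and we say that they have \emph{level} $j$. The block consists of its children together with these arcs and their endpoints.

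\medskip
We return to the original units and record four consequences of the construction.
\begin{enumerate}
\item[(B1)] The own arcs form a strongly connected network. Its potentials correspond exactly to the functions $g:V_j\to\R$ with $g(v)-g(v')\le h_j(v-v')$. A terminal corresponding to $v$ receives the value $g(v)$.
\item[(B2)] Each own arc is an edge of the lattice $\rho_j\Z^d$, of cost at most $\Lambda_j+m_j\Lambda_{j-1}\le\rho_j/2$. The cubes of the children are disjoint and have their corners in this lattice.
\item[(B3)] An own arc that meets the cube of a child is one of the two zero-cost arcs between a terminal $z^*$ of that child and $z^*-\rho_je_1$.
\item[(B4)] The terminals of the block lie on the face $x_1=0$ of its cube. All its other vertices have $x_1\ge\rho_j$.
\end{enumerate}

A $j$-block contains $N_j=(k_1\cdots k_j)^d$ leaves, where $N_0=1$. To form the whole network, choose $H\ge1$ and $1\le k\le k_{H+1}$. Take $k^d$ copies of the $H$-block, called \emph{roots}, translated by the vectors in $\rho_{H+2}\{0,\dots,k-1\}^d$. We regard their union as a block of level $H+1$ that has no arcs or terminals of its own. It has $N=k^dN_H$ leaves. The attainable values of $N$ start at $N_1$, are unbounded, and have consecutive ratios at most $2^d$.

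Give each arc of level $j$ the \emph{capacity} $J_e=2N_j/\Lambda_{j-1}$, and let $M=\sum_eJ_e$.

\begin{lemma}\label{lem:size}
The whole network lies in a cube of side at most $CN^{1/d}$, and $M\le CN$.
\end{lemma}

\begin{proof}
We have $Q_j/k_{j-1}\le1+1/|V_j|\le1+1/s_j$, and $\sum_j1/s_j$ converges. So the side is at most
\[
 k\rho_{H+2}=k\rho_1Q_1\cdots Q_{H+1}\le C\,k\,k_1\cdots k_H=CN^{1/d}.
\]
There are $N/N_j$ blocks of level $j$, and each has at most $2d(k_jQ_j)^d$ own arcs. Hence $M\le4dN\sum_{j\ge1}(k_jQ_j)^d/\Lambda_{j-1}$. This series converges by \eqref{eq:growth}, because $\Lambda_{j-1}\ge2^{j-1}$.
\end{proof}

\subsection{The two instances}

Fix distinct $a_0,a_1\in A_H$. In \emph{case $\sigma\in\{0,1\}$}, every root has the label $a_\sigma$, and labels are passed down as follows. For $j=H,\dots,1$, each $j$-block independently draws a uniformly random $\omega\in\Code_j$ whose secret is its label. It gives the label $\omega_i$ to all its children assigned to fibers of direction $i$.

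For a $j$-block $B$ with label $a$, let $\mu_B$ be the measure $N_j\nu^j_a$ on its terminals. Define
\[
 \mu=\sum_{\text{leaves }B}\mu_B\ -\sum_{\text{roots }B}\bigl(N_H\nu^H_{a_0}\text{ on the terminals of }B\bigr).
\]
The second sum is the same in both cases.

\begin{lemma}\label{lem:gap}
For every outcome of the labels, the following hold.
\begin{enumerate}
\item[(1)] In case $0$, the measure $\mu$ is routed by a flow of cost at most $N/2$ with $f_e\le J_e$ for all $e$.
\item[(2)] In case $1$, there is a potential $g$ with $\ip{g,\mu}=N$ such that
\begin{equation}\label{eq:osc}
 g\text{ varies by at most }2\Lambda_j\text{ on each $j$-block, for }0\le j\le H+1 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B$ be a $j$-block with codeword $\omega$, where $1\le j\le H$. Put $\eta_B=\sum_{B'}\mu_{B'}-\mu_B$, the sum being over its children. By (B1) and Lemma~\ref{lem:decode}, every potential $g$ for the own arcs of $B$ satisfies
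\[
 \ip{g,\eta_B}=N_j\ip{g,\bar\nu_\omega-\nu^j_{\omega_0}}\le N_j\theta_j .
\]
Also $\|\eta_B\|_1/2\le N_j/\Lambda_{j-1}+N_j/\Lambda_j\le2N_j/\Lambda_{j-1}$. By Lemma~\ref{lem:flow}, the own arcs of $B$ can route $\eta_B$ within their capacities at cost at most $N_j\theta_j$. In case $0$ the sum of all the $\eta_B$ telescopes to $\mu$. By \eqref{eq:theta}, the total cost is at most $N\sum_j\theta_j\le N/2$.

(2) We show by induction on $j\le H$ that a $j$-block with label $a$ has a potential with values in $[0,2\Lambda_j]$ that equals $y(a)$ at each terminal $y\in T_j$. This is clear for leaves. For a block with codeword $\omega$, use $\lambda_\omega$ on its own arcs, which (B1) permits. It equals $y(\omega_0)$ on $T_j$. On a fiber of direction $i$ it equals $u_i(\omega_i)$ plus a constant in $[0,\Lambda_j+(m_j-1)\Lambda_{j-1}]$. We can therefore extend it to each child by adding that constant to the child's potential. All values are then at most $\Lambda_j+(m_j+1)\Lambda_{j-1}\le2\Lambda_j$, completing the induction.

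Use this potential on every root. Then \eqref{eq:osc} holds. Each leaf contributes $1$ to $\ip{g,\mu}$. Each root term contributes $0$, because $g=y(a_1)$ on the root's terminals and $a_1\ne a_0$.
\end{proof}

\subsection{From the network to EMD}

In $\R^d$, mass is not obliged to follow our arcs. The next lemma will show that leaving them does not help.

\begin{lemma}\label{lem:geometry}
Let $g$ be a potential satisfying \eqref{eq:osc}. Let $e=(z,z')$ be an arc of level $j$, and let $w\notin\{z,z'\}$ be a vertex. Then one of the following holds.
\begin{description}
\item[\normalfont(far)] For some $i\ge j$, the $\ell_\infty$ distance from $w$ to the segment $[z,z']$ is at least $\rho_i$, and $|g(z)-g(w)|\le\rho_i/2$.
\item[\normalfont(near)] The arc has cost zero and endpoints $z^*-\rho_je_1$ and $z^*$, and $w_1-z^*_1\ge\max(2,|g(z)-g(w)|)$.
\end{description}
\end{lemma}

\begin{proof}
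Consider the smallest block that contains both $e$ and $w$, and let $i\ge j$ be its level. Then $|g(z)-g(w)|\le2\Lambda_i\le\rho_i/2$. Two disjoint closed boxes with corners in $\rho_i\Z^d$ are at $\ell_\infty$ distance at least $\rho_i$. This includes degenerate boxes, such as lattice points and lattice edges.

If $i>j$, then $e$ lies in the cube of one child. The vertex $w$ either lies in the cube of another child, or is a point of $\rho_i\Z^d$ outside the cubes of all children. So (far) holds.

If $i=j$, then (far) holds when $w\in\rho_j\Z^d$, and also when $w$ lies in the cube of a child that the segment misses. Otherwise $w$ is a non-terminal vertex of a child whose cube the segment meets, and so $j\ge2$. By (B3), the arc has the form in (near), where $z^*$ is a terminal of that child and $g(z)=g(z^*)$. By (B4) for the child, $w_1-z_1^*\ge\rho_{j-1}\ge2\Lambda_{j-1}$. Now \eqref{eq:osc} for the child gives (near).
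\end{proof}

We state the simulation for a general cost function, so that it can be reused in Section~\ref{sec:costs}.

\begin{definition}
A cost function $\psi$ is \emph{admissible} if every arc $e=(z,z')$ has a point $y_e\in[z,z']$ such that
\begin{align}
 \psi(z'-y_e)-\psi(z-y_e)&=\kappa_e,\label{eq:adm1}\\
 \psi(w-y_e)-\psi(z-y_e)&\ge g(z)-g(w)\label{eq:adm2}
\end{align}
for every vertex $w$ and every potential $g$ satisfying \eqref{eq:osc}.
\end{definition}

Inequality \eqref{eq:adm2} is trivial for $w=z$ and follows from \eqref{eq:adm1} for $w=z'$. Only the two cases of Lemma~\ref{lem:geometry} need to be checked.

\begin{lemma}\label{lem:norm}
The norm $\|\cdot\|$ is admissible.
\end{lemma}

\begin{proof}
For an arc of level $j$, put $y_e$ at distance $(\rho_j-\kappa_e)/2$ from $z$. This gives \eqref{eq:adm1}. In case (far),
\[
 \|w-y_e\|-\|z-y_e\|\ge\rho_i-\rho_j/2\ge|g(z)-g(w)|.
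\]
In case (near), $y_e$ is the midpoint of the arc. Looking at the first coordinate, we get
\[
 \|w-y_e\|-\|z-y_e\|\ge w_1-z_1^*\ge|g(z)-g(w)|.\qedhere
\]
\end{proof}

For an admissible $\psi$, write $z_e$ for the tail of $e$, and define
\[
 q^*=\sum_eJ_e\delta_{y_e},\qquad p^*=\sum_eJ_e\delta_{z_e}-\mu,\qquad W^*=\sum_eJ_e\,\psi(z_e-y_e).
\]
Both measures have mass $M$, and neither $q^*$ nor $W^*$ depends on the labels. Each terminal of a leaf is the tail of a level-$1$ arc, whose capacity is at least $1$. Each terminal of a root is the tail of a level-$H$ arc, whose capacity is at least $N_H/\Lambda_H$. Hence
\begin{equation}\label{eq:mixture}
 p^*=\beta+\sum_{\text{leaves }B}(\mathbf 1_B-\mu_B),
\end{equation}
where $\mathbf 1_B$ is counting measure on the terminals of $B$, every summand is nonnegative, and $\beta$ does not depend on the labels or on the case.

\begin{lemma}\label{lem:simulate}
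If $\psi$ is admissible, then $\OT_\psi(p^*,q^*)\le W^*+N/2$ in case $0$, and $\OT_\psi(p^*,q^*)\ge W^*+N$ in case $1$.
\end{lemma}

\begin{proof}
In case $0$, take the flow $f$ of Lemma~\ref{lem:gap}. For each arc $e=(z,z')$, send mass $J_e-f_e$ from $y_e$ to $z$, and mass $f_e$ from $y_e$ to $z'$. This transports $q^*$ to $p^*$. By \eqref{eq:adm1}, it costs $W^*+\sum_ef_e\kappa_e\le W^*+N/2$.

In case $1$, take the potential $g$ of Lemma~\ref{lem:gap}. Any transport plan can be written as amounts $\Pi(e,w)\ge0$ sent from $y_e$ to $w$, with $\sum_w\Pi(e,w)=J_e$ and $\sum_e\Pi(e,w)=p^*(w)$. By \eqref{eq:adm2}, its cost is at least
\[
 \sum_{e,w}\Pi(e,w)\bigl[\psi(z_e-y_e)+g(z_e)-g(w)\bigr]=W^*+\ip{g,\mu}=W^*+N.\qedhere
\]
\end{proof}

\subsection{Indistinguishability}

\begin{lemma}\label{lem:hide}
There is a constant $C_0\ge1$ such that, if $N\ge10C_0n$, the laws of $n$ samples from $p^*/M$ in cases $0$ and $1$ are within total variation distance $1/10$.
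\end{lemma}

\begin{proof}
We recursively define sets of leaves called \emph{witnesses}. The only witness of a leaf is the set consisting of that leaf. A witness of a block at a copying level is a witness of one of its children. A witness of a block at a sharing level is a union of witnesses of $64$ distinct children.

Let $S$ be a set of leaves that contains no witness of a block $B$. We claim that, given the label of $B$, the joint law of the labels of the leaves of $B$ that lie in $S$ does not depend on that label. For a leaf the claim is vacuous. Otherwise, call a child \emph{exposed} if $S$ contains one of its witnesses. No child is exposed at a copying level, and at most $63$ are exposed at a sharing level. By (C2), the joint law of the labels of the exposed children does not depend on the label of $B$. Given the codeword of $B$, the labellings inside different children are independent, and by induction each unexposed child contributes a fixed law. This proves the claim.

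Next we count witnesses. All witnesses of a $j$-block have the same size $\ell_j=64^i$, where $i$ is the number of sharing levels up to $j$. Since $8^i\ge j+1$, we have $\ell_j\ge(j+1)^2$. Their number $X_j$ satisfies $X_0=1$ and $X_j\le(k_j^dX_{j-1})^{\ell_j/\ell_{j-1}}$. The roots together have $X\le k_{H+1}^dX_H$ witnesses. By \eqref{eq:growth},
\[
 \frac{\log X}{\ell_H}\le\sum_{j=1}^{H+1}\frac{d\log k_j}{\ell_{j-1}}\le C\sum_{j\ge1}j^{-5/4}.
\]
Thus $X\le C_0^{\ell_H}$ for a constant $C_0$.

Finally, generate each sample by first choosing a summand of \eqref{eq:mixture} with probability proportional to its mass, and then a point from that summand. Every leaf summand has mass $|T_0|$. So the choices of summands are independent of the labels, have the same law in both cases, and select any given leaf with probability at most $1/N$ each. Let $S$ be the set of selected leaves. A given set of $\ell_H$ leaves lies in $S$ with probability at most $(n/N)^{\ell_H}$. Hence $S$ contains a witness of a root with probability at most $(C_0n/N)^{\ell_H}\le1/10$. Conditioned on any choice of summands for which this does not happen, the claim and the independence of the roots show that the samples have the same law in both cases.
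\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the least attainable $N\ge10C_0n$, so that $N\le Cn$. Form $p^*$ and $q^*$ with $\psi=\|\cdot\|$, divide them by $M$, and scale the cube of Lemma~\ref{lem:size} to $[0,1]^d$. Let $p_\sigma$ and $q$ be the resulting distributions in case $\sigma$. By Lemmas~\ref{lem:size}, \ref{lem:norm} and~\ref{lem:simulate}, the values of the EMD in the two cases are separated by at least
\[
 \frac{N/2}{M\cdot CN^{1/d}}\ge cn^{-1/d}.
\]
This is (1), and Lemma~\ref{lem:hide} is (2).
\end{proof}

\section{Other transport costs}\label{sec:costs}

Let $W_r^r$ denote $\OT_\psi$ for $\psi(x)=|x|^r$. When $d>2\min(r,2)$, the empirical estimator of $W_r^r$ on the cube has expected error $O(n^{-\min(r,2)/d})$~\cite{MN,HSM}, and the known minimax lower bound is $\Omega((n\log n)^{-\min(r,2)/d})$~\cite[Theorem 22]{MN}. We remove the logarithm here as well. The statement concerns $W_r^r$; for $r>1$ it does not settle the corresponding question for the $r$-th root $W_r$.

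\begin{theorem}\label{thm:costs}
For $d\ge3$ and $r\ge1$, Theorem~\ref{thm:main} holds with $W_r^r$ in place of $\EMD$ and with gap $cn^{-\min(r,2)/d}$. Consequently, if $d>2\min(r,2)$, the minimax expected error for estimating $W_r^r$ from $n$ samples is $\Theta(n^{-\min(r,2)/d})$.
\end{theorem}

\begin{proof}
We use the same network and the same $N$. Lemma~\ref{lem:hide} does not involve the cost, so only the gap needs proof.

\emph{The case $1\le r\le2$.} We check that $|x|^r$ is admissible. For an arc $e=(z,z')$ of level $j$ we have $0\le\kappa_e\le\rho_j^r$. So \eqref{eq:adm1} has a solution $y_e$ on the half of the arc nearer to $z$, and it is the midpoint when $\kappa_e=0$. In both cases of Lemma~\ref{lem:geometry}, the proof of Lemma~\ref{lem:norm} gives $|w-y_e|-|z-y_e|\ge|g(z)-g(w)|$, and also $|w-y_e|\ge1$. Since $s^r-t^r\ge s-t$ whenever $s\ge t\ge0$ and $s\ge1$, inequality \eqref{eq:adm2} follows. After normalization, Lemma~\ref{lem:simulate} gives a gap of at least $(N/2)/(M(CN^{1/d})^r)\ge cn^{-r/d}$.

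\emph{The case $r>2$.} As in~\cite{MN,KW}, we translate one distribution so that the cost becomes nearly quadratic. Let $L$ be the diagonal matrix with entries $(r-1)^{-1/2},1,\dots,1$. Let $R=C_3N^{1/d}$, and define $\psi$ by
\begin{equation}\label{eq:bregman}
 |Re_1+Lx|^r=R^r+rR^{r-1}(Lx)_1+\tfrac r2R^{r-2}\psi(x).
\end{equation}
Then $\psi(0)=0$, $\nabla\psi(0)=0$, $\nabla^2\psi(0)$ is twice the identity, and $\psi(x)\ge\psi(x_1e_1)$. The Hessian of $\psi$ is a fixed continuous function of $x/R$. For large $C_3$, its eigenvalues therefore lie in $[1.8,2.2]$ whenever $|x|$ is at most the diameter of the cube of Lemma~\ref{lem:size}. For such $x$ we have $0.9|x|^2\le\psi(x)\le1.1|x|^2$.

We check that $\psi$ is admissible. As $y$ moves from $z$ to $z'$, the difference $\psi(z'-y)-\psi(z-y)$ goes from at least $0.9\rho_j^2\ge\kappa_e$ to a negative value. So \eqref{eq:adm1} has a solution $y_e$. We have $\psi(z-y_e)\le\psi(z'-y_e)$, and one endpoint is within $\rho_j/2$ of $y_e$. Hence $\psi(z-y_e)\le1.1\rho_j^2/4$. In case (far),
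\[
 \psi(w-y_e)-\psi(z-y_e)\ge0.9\rho_i^2-0.275\rho_j^2\ge\rho_i/2\ge|g(z)-g(w)|.
\]
In case (near), write $z^*-y_e=te_1$ with $t\ge0$, and put $s=w_1-z_1^*\ge2$. Since $\kappa_e=0$, we have $\psi(z-y_e)=\psi(te_1)$. The Hessian bound along the first axis gives
\[
 \psi(w-y_e)-\psi(z-y_e)\ge\psi((t+s)e_1)-\psi(te_1)\ge0.9s^2\ge s\ge|g(z)-g(w)|.
\]
Thus Lemma~\ref{lem:simulate} applies to $\psi$.

Now move each atom $w$ of $p^*$ to $Re_1+Lw$, and each atom $y$ of $q^*$ to $Ly$. The $r$-th power of the distance between the new atoms is \eqref{eq:bregman} at $x=w-y$. Each leaf measure $\mu_B$ has mass zero and lies in a hyperplane on which $x_1$ is constant. So $\int w_1\,dp^*(w)$ does not depend on the labels. The first two terms on the right of \eqref{eq:bregman} therefore contribute the same amount to every transport plan, in both cases. The last term separates the two cases by at least $\frac r2R^{r-2}\cdot\frac N2$. All atoms lie in a cube of side $2R$, so after normalization the gap is at least
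\[
 \frac{rR^{r-2}N}{4M(2R)^r}\ge cn^{-2/d}.\qedhere
\]
\end{proof}

\end{document}
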